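\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Cantor circle hyperbolic components]{Global topology of Cantor circle hyperbolic components: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Yin proved that a hyperbolic component of degree $d$ rational maps with Cantor circle Julia sets is a finite quotient of $\R^{4d-4-n}\times\T^n$, where $n$ counts the critical annular Fatou components. We give a short proof, which exhibits the component as the orbit space of a finite group. One estimate on moduli of annuli, together with invariance of domain, makes all the existence theorems of the original proof unnecessary.
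\end{abstract}

\subjclass[2010]{Primary 37F45; Secondary 37F10, 37F15}
\keywords{hyperbolic component, Cantor circle, moduli space}
\maketitle

\section{Introduction and main theorem}

The group $G=\mathrm{PSL}(2,\C)$ acts by conjugation on the space $\Rat_d$ of rational maps of degree $d\ge2$. Give the moduli space $M_d=\Rat_d/G$ the quotient topology. A map is \emph{hyperbolic} when each critical orbit tends to an attracting cycle. The classes of such maps form an open subset of $M_d$, whose connected components are the \emph{hyperbolic components}.

Rees \cite{R} described these components for $d=2$. Milnor \cite{M} treated those with connected Julia sets, in all degrees, by means of Blaschke products. We are concerned with the \emph{Cantor circle locus}, where the Julia set $J(f)$ is homeomorphic to the product of a Cantor set and a circle. McMullen \cite{Mc} found the first such maps. Qiu, Yang and Yin \cite{QYY} classified their dynamics on the Julia set, and Qiu and Yang \cite{QY} counted the components. The topology of each component was determined by Wang and Yin \cite[Theorems 1.2 and 9.1]{WY}. We prove their theorem in the following form.

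\begin{thm}\label{main}
Let $\cH\subset M_d$ be a hyperbolic component in the Cantor circle locus, whose maps have $n$ annular Fatou components containing critical points. Then $\cH$ is homeomorphic to the quotient of $\R^{4d-4-n}\times\T^n$ by a finite group of homeomorphisms. In particular, there is a finite-to-one quotient map $\R^{4d-4-n}\times\T^n\to\cH$.
\end{thm}

Wang and Yin send a marked version $\cF$ of $\cH$ to a space $\bM$ of holomorphic models, and show that this map $\rho$ is a finite covering. Most of their work concerns existence. They produce models by Abel's theorem, realize them as rational maps by the Thurston-type theorem of Cui and Tan \cite{CT}, invert $\rho$ locally by quasiconformal surgery, and count its fibres by twist deformations. We keep the map $\rho$ but need none of these four tools. There are two steps.

\textbf{Step 1} is to define $\bM$ as a space of \emph{candidate} zero sets of models, without asking which candidates occur. It is elementary that $\bM\simeq\R^{4d-4-n}\times\T^n$ (Section \ref{model}).

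\textbf{Step 2} is to prove a uniqueness statement and a compactness statement (Sections \ref{inj} and \ref{prop}):

\begin{thm}\label{key}
The continuous map $\rho:\cF\to\bM$ is locally injective and proper.
\end{thm}

Invariance of domain then makes $\rho$ a finite covering, so every candidate does occur. Theorem \ref{main} follows in Sections \ref{marked} and \ref{global}. The appendix proves a folklore description of the Fatou set. We do not reprove the formulas in \cite{WY} for the models and for $\deg\rho$, which Theorem \ref{main} does not need.

The markings and models come from \cite{M,WY}, as do the identity in Lemma \ref{models}(2), the use of symmetric functions in Lemma \ref{top}, and the last step of Theorem \ref{cover}. Section \ref{inj} is the pullback argument of Thurston and Sullivan. Linear relations among moduli of annuli, as in Section \ref{prop}, go back to Shishikura \cite{Sh}, and are used with bounded errors in \cite{CT}. The overall scheme is the classical method of continuity. What we add is the properness of $\rho$, proved directly, and its use in place of the existence theory.

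Besides basic function theory and covering space theory, we use the following standard facts.
\begin{itemize}
\item[(F1)] Let $f$ be hyperbolic. For $g$ near $f$ there is a quasiconformal homeomorphism $h_g$ of $\Ch$ conjugating $f|_{J(f)}$ to $g|_{J(g)}$, with $h_g(z)$ continuous in $g$ for $z\in J(f)$. As $g\to f$, we have $h_g\to\id$ uniformly and the dilatation of $h_g$ tends to $1$ \cite{MSS,BR}.
\item[(F2)] The Julia set of a hyperbolic map has zero area \cite[Chapter V]{CG}.
\item[(F3)] The $K$-quasiconformal homeomorphisms of $\Ch$ with prescribed values at three points form a compact family. One that is conformal almost everywhere is a M\"obius map \cite{A}.
\item[(F4)] A continuous, locally injective map between manifolds of equal dimension is open \cite[Theorem 2B.3]{H}.
\end{itemize}
We write $\D_s=\{|z|<s\}$, $\D=\D_1$ and $\A_r=\{r<|z|<1\}$.

\section{Dynamics}

Let $\cR\subset\Rat_d$ be the preimage of $\cH$. Since $G$ is connected, $\cR$ is a connected component of the open set of hyperbolic maps. Also $\cH=\cR/G$.

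\subsection{Mapping scheme}
Let $f\in\cR$. Two of its Fatou components are Jordan disks, and all others are annuli separating these two (Lemma \ref{shape}). By the Riemann--Hurwitz formula, disks map to disks, and an annulus contains critical points exactly when it maps to a disk. So the preimage of the two disks consists of the disks themselves and the $n$ critical annuli, and it contains all critical points. List these components in the order in which they lie, starting from either disk:
$$D_0,\ D_1,\ \dots,\ D_n,\ D_{n+1}.$$
Write $f(D_k)=D_{\tau(k)}$, so that $\tau(k)\in\{0,n+1\}$.

The closed annulus $A=\Ch\setminus(D_0\cup D_{n+1})$ contains no critical value. Its preimage consists of closed annuli $A_1,\dots,A_{n+1}$, with $A_k$ between $D_{k-1}$ and $D_k$. Let $d_k$ be the degree of the covering $f:A_k\to A$. Then $\sum d_k=d$ and $\md A_k=(\md A)/d_k$. Thus $A_1\neq A$, so $n\geq1$, and the Gr\"otzsch inequality gives
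\begin{equation}\label{gr}
\sum_{k=1}^{n+1}\frac1{d_k}<1.
\end{equation}
The degree $e_k$ of $f$ on $D_k$ is $d_k+d_{k+1}$, where we put $d_0=d_{n+2}=0$. Hence $e_k\ge2$ and $\sum_{k=0}^{n+1}e_k=2d$.

Each of the two disks has a \emph{center}. If the disk is periodic, this is its attracting periodic point. Otherwise the disk maps to the other one, which is fixed. Its center is then the conformal barycenter of the preimages in it of the attracting fixed point, counted with multiplicity. Recall from \cite[Section 4]{M} that the barycenter of $p_1,\dots,p_e\in\D$ is the unique $c\in\D$ with $\sum(p_i-c)/(1-\bar cp_i)=0$. It minimizes the proper, strictly convex function $\sum\log\cosh\frac12\dist(c,p_i)$ on the hyperbolic plane, so it is conformally natural and continuous in the $p_i$.

\subsection{Boundary marking}
A \emph{marking} $\nu$ of $f$ is a choice of one of the two orders above, together with points $\nu_k\in\partial D_k$ such that
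$$f(\nu_k)=\nu_{\tau(k)}\quad(0\le k\le n+1),\qquad \nu_k\in A_{k+1}\quad(1\le k\le n).$$
Markings exist: the first return map to the boundary of a periodic disk has degree at least $2$, hence a fixed point, which we can pull back. There are finitely many, since $f^4(\nu_k)=f^2(\nu_k)$.

By (F1), $h_g$ carries the components $D_k$ and the markings of $f$ to those of $g$. So the marked maps $(f,\nu)$ form a finite covering space of $\cR$ inside $\cR\times\Ch^{n+2}$. Fix any connected component $\cX$ of this space. It is a manifold of real dimension $4d+2$ on which $G$ acts, and $\tau$ and the $d_k$ are constant on it.

\subsection{Model map}
For $(f,\nu)\in\cX$, let $\psi_k:\Omega_k\to D_k$ be the unique conformal isomorphism such that $\psi_k(1)=\nu_k$ and
\begin{itemize}
\item $\Omega_k=\D$ and $\psi_k(0)$ is the center, if $k\in\{0,n+1\}$;
\item $\Omega_k=\A_{r_k}$ for some $r_k\in(0,1)$, if $1\le k\le n$.
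\end{itemize}
The \emph{models} of $(f,\nu)$ are the maps
$$m_k=\psi_{\tau(k)}^{-1}\circ f\circ\psi_k:\Omega_k\to\D .$$
Each is proper of degree $e_k$, and $m_k(1)=1$. For $1\le k\le n$, the degree of $m_k$ on the inner circle is $d_k$.

\begin{lem}\label{cont}
The radii $r_k$, and the maps $\psi_k$ in the sense of locally uniform convergence, depend continuously on $(f,\nu)\in\cX$.
\end{lem}

\begin{proof}
Let $(g,\nu')\to(f,\nu)$, so that eventually $\nu'_k=h_g(\nu_k)$. Uniformize $h_g(D_k)$ by a map $\phi$, defined on $\D$ or on some $\A_r$, with $\phi(1)=\nu_k'$. In the case of a disk, require also $\phi(0)=h_g(\psi_k(0))$. By reflection, $\phi^{-1}\circ h_g\circ\psi_k$ extends to a quasiconformal homeomorphism of $\Ch$ fixing $0,1,\infty$, whose dilatation tends to $1$. By (F3) it tends to the identity. Hence $\phi\to\psi_k$, and $r\to r_k$ in the case of an annulus. In the case of a disk, $\phi^{-1}$ of the center tends to $0$, because attracting periodic points, their preimages and barycenters vary continuously. So the recentered maps also tend to $\psi_k$.
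\end{proof}

Let $\cF\subset\cX$ be the closed set of marked maps normalized by
$$\psi_0(0)=0,\qquad\psi_0'(0)=1,\qquad\psi_{n+1}(0)=\infty .$$
Every marked map is normalized by a unique element of $G$, which depends continuously on it by Lemma \ref{cont}. Therefore the action gives a homeomorphism
\begin{equation}\label{prod}
G\times\cF\simeq\cX .
\end{equation}

\section{Model space}\label{model}

Zeros are always counted with multiplicity.

\begin{lem}\label{models}
Let $\Omega$ be $\D$ or $\A_r$, and let $p_1,\dots,p_e\in\Omega$.
\begin{enumerate}
\item At most one proper holomorphic map $m:\Omega\to\D$ with $m(1)=1$ has the zeros $p_1,\dots,p_e$.
\item If such an $m$ exists on $\A_r$ and has degree $\delta$ on the inner circle, then $|p_1\cdots p_e|=r^\delta$.
\item Let $\mu_j$ be proper holomorphic maps of degree $e$ onto $\D$, defined on $\D$ if $\Omega=\D$, and on $\A_{r_j}$ with $r_j\to r$ if $\Omega=\A_r$. Suppose that their zeros tend to $p_1,\dots,p_e$. Then a subsequence tends to a proper map $\mu:\Omega\to\D$ with these zeros, and its critical values tend to those of $\mu$. For each $s<1$, the sets $\{|\mu_j|\le s\}$ eventually lie in a fixed compact subset of $\Omega$.
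\end{enumerate}
\end{lem}

\begin{proof}
(1) The ratio of two such maps has no zeros or poles and has modulus $1$ on $\partial\Omega$. So it is constant, and equal to $1$.

(2) By Jensen's formula, the mean of $\log|m|$ over $|z|=e^t$ is piecewise linear in $t\in[\log r,0]$. Its slope starts at $-\delta$ and rises by $1$ at each $\log|p_i|$. It vanishes at both ends, so $\sum\log|p_i|=\delta\log r$.

(3) Let $p_{i,j}$ be the zeros of $\mu_j$. The minimum principle, applied to the ratio of the two sides, gives
$$|\mu_j(z)|\ge\prod_{i=1}^e\left|\frac{z-p_{i,j}}{1-\overline{p_{i,j}}\,z}\right| .$$
For annuli, apply this to $\mu_j(r_j/z)$ as well. It follows that $|\mu_j|$ is close to $1$ near the boundary, uniformly in $j$. This gives the last assertion. By the theorems of Montel and Hurwitz, a subsequence tends to a proper map $\mu$ with the stated zeros. By Riemann--Hurwitz, $\mu$ and $\mu_j$ have equally many critical points, so the critical points and values converge.
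\end{proof}

Define $\bM=\bM_0\times\dots\times\bM_{n+1}$ as follows.
\begin{itemize}
\item For $k\in\{0,n+1\}$, $\bM_k$ is the space of unordered $e_k$-tuples in $\D$ that contain $0$ if $D_k$ is periodic, and that have sum $0$ otherwise.
\item For $1\le k\le n$, $\bM_k$ is the space of pairs consisting of a radius $r\in(0,1)$ and an unordered $e_k$-tuple in $\A_r$ whose product has modulus $r^{d_k}$.
\end{itemize}
Recording the radii $r_k$ and the zeros of the models $m_k$ defines a map
$$\rho:\cF\to\bM .$$
It takes values in $\bM$ by the choice of centers and Lemma \ref{models}(2). It is continuous by Lemma \ref{cont}.

\begin{lem}\label{top}
The space $\bM$ is homeomorphic to $\R^{4d-4-n}\times\T^n$.
\end{lem}

\begin{proof}
Let $C$ be a bounded open convex neighborhood of $0$ in a real vector space, with gauge $\|\cdot\|$. The \emph{stretch} $x\mapsto x/(1-\|x\|)$ is a homeomorphism of $C$ onto the whole space. It preserves rays and commutes with the linear symmetries of $C$. Recall also that unordered $e$-tuples in $\C$ are parametrized homeomorphically by their elementary symmetric functions $(\sigma_1,\dots,\sigma_e)\in\C^e$. Put $e=e_k$.

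For $k\in\{0,n+1\}$, stretching $C=\D^e$ identifies $\bM_k$ with $\{\sigma_e=0\}$ or $\{\sigma_1=0\}$. So $\bM_k\simeq\R^{2e-2}$.

For $1\le k\le n$, write the points as $p_i=r^{x_i+d_k/e}\,\omega_i$ with $|\omega_i|=1$. Then $x$ ranges over
$$C=\Big\{x\in\R^e:\ \sum x_i=0,\ \ 0<x_i+d_k/e<1\Big\}.$$
Let $y$ be the stretch of $x$ in the hyperplane $\sum x_i=0$, and replace $p_i$ by $\exp(y_i)\,\omega_i$. This commutes with permutations and identifies $\bM_k$ with $(0,1)\times\{|\sigma_e|=1\}\simeq\R^{2e-1}\times S^1$.

The Euclidean dimensions add up to $2\sum e_k-4-n=4d-4-n$.
\end{proof}

\section{The local injectivity of $\rho$}\label{inj}

\begin{pro}\label{pinj}
The map $\rho$ is locally injective.
\end{pro}

\begin{proof}
Fix $(f_*,\nu_*)\in\cF$. Using its uniformizations, put $U=\psi_0(\D_s)\cup\psi_{n+1}(\D_{s'})$, with $s,s'<1$ chosen so that
\begin{equation}\label{trap}
U\text{ contains the critical values of }f_*,\qquad f_*(\overline U)\subset U .
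\end{equation}
If both disks are periodic, any $s=s'$ near $1$ will do, by the Schwarz lemma. Otherwise choose the radius for the non-periodic disk first, and the other radius closer to $1$.

Let $(f,\nu)$ and $(g,\nu')$ be points of $\cF$ near $(f_*,\nu_*)$ with the same image under $\rho$. Both $f$ and $g$ satisfy \eqref{trap}. By Lemma \ref{models}(1) they have the same models. Comparing their uniformizations therefore gives a conformal map
$$\chi:\bigcup D_k(f)\to\bigcup D_k(g),\qquad g\circ\chi=\chi\circ f,$$
which fixes $0$ and $\infty$ and has $\chi'(0)=1$. By Lemma \ref{cont}, $\chi$ is close to the identity on a fixed neighborhood of $f^{-1}(\overline U)$. Here ``close'' means arbitrarily $C^1$-close, provided the two marked maps are near enough to $(f_*,\nu_*)$. A smooth self-map of $\Ch$ close to the identity is a diffeomorphism.

Cut off $\chi-\id$ with a fixed bump function to get a diffeomorphism $\varphi_0$ of $\Ch$, close to the identity and equal to $\chi$ near $\overline U$. Define $\varphi_1=\chi$ on $f^{-1}(U)$. The remaining points $z$ stay a definite distance from the critical points of $f_*$. For these, let $\varphi_1(z)$ be the solution $w$ near $z$ of $g(w)=\varphi_0(f(z))$. The two rules agree near $f^{-1}(\partial U)$. So $\varphi_1$ is a diffeomorphism close to the identity, and
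$$g\circ\varphi_1=\varphi_0\circ f,\qquad\varphi_1=\varphi_0=\chi\ \text{ near }\overline U .$$
Linear interpolation on the compact set $\Ch\setminus U\subset\C$ gives an isotopy from $\varphi_0$ to $\varphi_1$ rel $\overline U$.

Since $U$ contains the critical values of $f$, this isotopy lifts to an isotopy from $\varphi_1$ to a homeomorphism $\varphi_2$, rel $f^{-1}(\overline U)\supset\overline U$. Continuing, we obtain homeomorphisms $\varphi_i$ with
$$g\circ\varphi_{i+1}=\varphi_i\circ f,\qquad\varphi_i=\chi\ \text{ on }U .$$
Each $\varphi_i$ has the same maximal dilatation as $\varphi_0$ and is conformal on $f^{-i}(U)$. These sets increase to the Fatou set of $f$, since $U$ contains the attracting cycles. By (F2) and (F3), a subsequence of $(\varphi_i)$ tends to a M\"obius map. This map equals $\chi$ on $U$, so the normalization makes it the identity. Hence $f=g$. As $\cX\to\cR$ is a covering and the two marked maps are near one point, they coincide.
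\end{proof}

\section{The properness of $\rho$}\label{prop}

If the models converge, the maps can degenerate only by the components $D_k$ drifting to different scales. The strict inequality \eqref{gr} prevents this.

\begin{pro}\label{pprop}
The map $\rho$ is proper.
\end{pro}

\begin{proof}
Take a sequence of marked maps in $\cF$ whose images converge in $\bM$. We must find a convergent subsequence. Denote the maps by $f_j$, their uniformizations by $\psi_{k,j}$, and their models by $m_{k,j}$. By Lemma \ref{models}(3) we may assume that $m_{k,j}$ tends to a proper map $m_k:\Omega_k\to\D$. Below, $j$ is large and $O(1)$ is uniform in $j$.

\medskip
\textbf{Step 1.} \emph{Each component has a single scale.}

Fix $z_k\in\Omega_k\setminus\{0\}$ and put $t_{k,j}=\log|\psi_{k,j}(z_k)|$. Away from $z=0$, the univalent map $\psi_{k,j}$ omits $0$ and $\infty$. By Koebe's one-quarter theorem, $|\psi_{k,j}'/\psi_{k,j}|\le4/\varepsilon$ at the center of any disk of radius $\varepsilon$ in its domain that avoids $0$. Hence
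\begin{equation}\label{scale}
\log|\psi_{k,j}|=t_{k,j}+O(1)\quad\text{on each compact subset of }\Omega_k\setminus\{0\}.
\end{equation}
The normalization of $\psi_{0,j}$ and Koebe's growth theorem give $t_{0,j}=O(1)$.

\medskip
\textbf{Step 2.} \emph{All the scales are bounded.}

Fix $s<1$ larger than $|m_0(0)|$, $|m_{n+1}(0)|$ and the moduli of the critical values of all the $m_k$. The annulus
$$B_j=\Ch\setminus\big(\psi_{0,j}(\overline{\D}_s)\cup\psi_{n+1,j}(\overline{\D}_s)\big)$$
is $A(f_j)$ with two collars added, and its closure contains no critical value of $f_j$. So $f_j^{-1}(B_j)$ consists of annuli $B_{k,j}\supset A_k(f_j)$, $1\le k\le n+1$, with
$$\md B_{k,j}=(\md B_j)/d_k .$$
The inner and outer boundary curves of $B_{k,j}$ lie in $\psi_{l,j}(\{|m_{l,j}|=s\})$ for $l=k-1$ and $l=k$ respectively. These level sets stay in a compact subset of $\Omega_l\setminus\{0\}$, so \eqref{scale} applies to them.

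Suppose an annulus separates $0$ from $\infty$, and $\log|z|$ is within $c$ of $t$ on its inner boundary and within $c$ of $t'$ on its outer boundary. The annulus lies in $\{t-c<\log|z|<t'+c\}$ and contains the possibly empty set $\{t+c<\log|z|<t'-c\}$. So $2\pi$ times its modulus is within $2c$ of $t'-t$. Applied to $B_{k,j}$ and $B_j$, this gives
\begin{equation}\label{lin}
t_{k,j}-t_{k-1,j}=\frac{t_{n+1,j}-t_{0,j}}{d_k}+O(1).
\end{equation}
Summing over $k$ yields
$$\Big(1-\sum_{k=1}^{n+1}\frac1{d_k}\Big)(t_{n+1,j}-t_{0,j})=O(1).$$
By \eqref{gr}, $t_{n+1,j}-t_{0,j}$ is bounded. By \eqref{lin}, so is every $t_{k,j}$.

\medskip
\textbf{Step 3.} \emph{A subsequence of $(f_j)$ converges in $\Rat_d$.}

By \eqref{scale} and Step 2, we may assume that $\psi_{k,j}$ tends to a map $\psi_k$ with values in $\C^*$, locally uniformly on $\Omega_k\setminus\{0\}$. For the disks the convergence extends across $0$, by the maximum principle for $\psi_{0,j}$ and $1/\psi_{n+1,j}$. Each limit sends circles about $0$ to curves winding once around $0$, so it is not constant. By Hurwitz's theorem the $\psi_k$ are univalent and have disjoint images.

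The zeros of $f_j$ are the points $\psi_{k,j}(m_{k,j}^{-1}(0))$ with $\tau(k)=0$, and its poles are those with $\tau(k)=n+1$. They tend to two disjoint $d$-tuples. So $f_j=c_jR_j$, where $c_j\in\C^*$ and $R_j$ converges in $\Rat_d$. Since $f_j\circ\psi_{0,j}=\psi_{\tau(0),j}\circ m_{0,j}$ has a non-constant limit, $c_j$ converges in $\C^*$. Thus $f_j\to f\in\Rat_d$, and $f\circ\psi_k=\psi_{\tau(k)}\circ m_k$.

\medskip
\textbf{Step 4.} \emph{The limit lies in $\cR$.}

The critical values of $f$ are limits of those of $f_j$, so they lie in $\psi_0(\D)\cup\psi_{n+1}(\D)$. On this set $f$ is conjugate to the pair $(m_0,m_{n+1})$. The model of a periodic disk fixes $0$ and has degree at least $2$. By the Schwarz lemma, every orbit in this set tends to an attracting cycle. So $f$ is hyperbolic. Since $\cR$ is closed in the set of hyperbolic maps, $f\in\cR$.

Finally, $\cX\to\cR$ is a finite covering, so a subsequence of the marked maps converges in $\cX$. Its limit lies in the closed subset $\cF$.
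\end{proof}

Propositions \ref{pinj} and \ref{pprop} prove Theorem \ref{key}.

\section{Global topology of the marked hyperbolic component}\label{marked}

\begin{thm}\label{cover}
The map $\rho:\cF\to\bM$ is a finite covering. Every connected finite covering space of $\cF$, including $\cF$ itself, is homeomorphic to $\R^{4d-4-n}\times\T^n$.
\end{thm}

\begin{proof}
By \eqref{prod} and Lemma \ref{top}, both $G\times\cF$ and $G\times\bM$ are connected manifolds of dimension $4d+2$. The map $\id\times\rho$ between them is continuous and locally injective, hence open by (F4). So $\rho$ is a local homeomorphism. It is also proper, and therefore a finite covering.

A connected finite covering space of $\cF$ is then one of $\R^{4d-4-n}\times\R^n/\mathbb Z^n$. So it is homeomorphic to $\R^{4d-4-n}\times\R^n/\Lambda$ for a subgroup $\Lambda\subset\mathbb Z^n$ of finite index, and $\R^n/\Lambda\simeq\T^n$.
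\end{proof}

\section{Global topology of the hyperbolic component}\label{global}

\begin{proof}[Proof of Theorem \ref{main}]
Each $f\in\cR$ has the same number $N$ of markings. The pairs consisting of a map and an ordered list of all its markings form a covering space of $\cR$. The symmetric group $S_N$ acts simply transitively on its fibres. Let $\cY$ be a connected component and $\Gamma\subset S_N$ its stabilizer, so that $\cY/\Gamma=\cR$.

Keeping only the first marking gives a finite covering of a component $\cX$ by $\cY$. Let $\widehat\cF\subset\cY$ be the preimage of $\cF$. The group $G$ acts on $\cY$, and $\cY\simeq G\times\widehat\cF$ as in \eqref{prod}. So $\cY/G\simeq\widehat\cF$ is a connected finite covering space of $\cF$. By Theorem \ref{cover} it is homeomorphic to $\R^{4d-4-n}\times\T^n$. The actions of $G$ and $\Gamma$ commute, so
$$\cH=\cR/G=(\cY/\Gamma)/G\simeq(\cY/G)/\Gamma\simeq(\R^{4d-4-n}\times\T^n)/\Gamma.\qedhere$$
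\end{proof}

\section{Appendix}

The following fact is taken as background in \cite{QY,WY}. We include a proof for completeness.

\begin{lem}\label{shape}
Suppose that $J(f)$ is homeomorphic to the product of a Cantor set and a circle. Then two Fatou components are Jordan disks. Every other one is an annulus, bounded by two Jordan curves, that separates these disks.
\end{lem}

\begin{proof}
The Julia components are Jordan curves $\gamma_c$, depending continuously on a point $c$ of the Cantor set. Each separates some two Fatou points. Whether $\gamma_c$ separates two given Fatou points is locally constant in $c$, by continuity of winding numbers. By compactness, some finite subset $E$ of the Fatou set has points on both sides of every $\gamma_c$.

Sort the curves by the partition of $E$ that they induce. There are finitely many classes, each open and closed in the Cantor set. The curves of a class are nested and form a compact family. So two extreme ones bound a closed annulus that contains the class and misses $E$. Any Julia curve in this annulus separates $E$, so it is essential in the annulus and belongs to the class. Hence these closed annuli are pairwise disjoint, and the Fatou components inside them are essential subannuli. The remaining Fatou components are finite in number, and each is bounded by finitely many Jordan curves.

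Let $W$ be the union of the Fatou components with at least three boundary curves. By Riemann--Hurwitz, $f^{-1}(W)\subset W$. If $W\ne\emptyset$, Montel's theorem gives $J(f)\subset\partial W$, which is impossible because $\partial W$ is a finite union of Julia components. So the sphere is cut along finitely many disjoint Jordan curves into disks and annuli. These pieces must form a chain with one disk at each end.
\end{proof}

\begin{thebibliography}{QYY}

\bibitem[A]{A} L. Ahlfors, \emph{Lectures on Quasiconformal Mappings}, 2nd ed., Amer. Math. Soc., 2006.

\bibitem[BR]{BR} L. Bers and H. Royden, \emph{Holomorphic families of injections}, Acta Math. 157 (1986), 259--286.

\bibitem[CG]{CG} L. Carleson and T. Gamelin, \emph{Complex Dynamics}, Springer, 1993.

\bibitem[CT]{CT} G. Cui and L. Tan, \emph{A characterization of hyperbolic rational maps}, Invent. Math. 183 (2011), 451--516.

\bibitem[H]{H} A. Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press, 2002.

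\bibitem[MSS]{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 193--217.

\bibitem[Mc]{Mc} C. McMullen, \emph{Automorphisms of rational maps}, in: Holomorphic Functions and Moduli I, Springer, 1988, 31--60.

\bibitem[M]{M} J. Milnor, \emph{Hyperbolic components}, with an appendix by A. Poirier, Contemp. Math. 573 (2012); arXiv:1205.2668.

\bibitem[QY]{QY} W. Qiu and F. Yang, \emph{Quasisymmetric uniformization and Hausdorff dimensions of Cantor circle Julia sets}, arXiv:1811.10042.

\bibitem[QYY]{QYY} W. Qiu, F. Yang and Y. Yin, \emph{Rational maps whose Julia sets are Cantor circles}, Ergodic Theory Dynam. Systems 35 (2015); arXiv:1301.2692.

\bibitem[R]{R} M. Rees, \emph{Components of degree two hyperbolic rational maps}, Invent. Math. 100 (1990), 357--382.

\bibitem[Sh]{Sh} M. Shishikura, \emph{Trees associated with the configuration of Herman rings}, Ergodic Theory Dynam. Systems 9 (1989), 543--560.

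\bibitem[WY]{WY} X. Wang and Y. Yin, \emph{Global topology of hyperbolic components I: Cantor circle case}, arXiv:1603.09309.

\end{thebibliography}

\end{document}
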